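\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Symmetric edge polytopes of suspensions and oriented matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya expressed the $h^*$-polynomial of the symmetric edge polytope of the suspension of a cactus graph through matching generating polynomials, and proved that it is real-rooted. We give short, self-contained proofs of both theorems. The main step is to observe that an alternating sum of the $h^*$-polynomials of the coordinate sections is palindromic and has no terms below its middle degree, so that it is a monomial. No interior polynomials, triangulations or averages over cuts are needed.
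\end{abstract}

\maketitle

\section{Introduction}

By a \emph{lattice polytope} we mean the convex hull of finitely many points of $\ZZ^n$. A finite simple graph $G$ on $[n]=\{1,\dots,n\}$ gives rise to the lattice polytope
\[
\Ac_G=\conv\{\pm(\eb_i-\eb_j):\{i,j\}\in E(G)\},
\]
known as its \emph{symmetric edge polytope} \cite{fivemen,CSC}. Here $\eb_1,\dots,\eb_n$ is the standard basis of $\RR^n$. The normalized volume of $\Ac_G$ is of interest for the Kuramoto model \cite{DDM}. Its $h^*$-polynomial is palindromic, and is therefore encoded by a $\gamma$-polynomial $\gamma(\Ac_G,x)$. Ferroni \cite{Ferroni} recently showed that $\gamma(\Ac_G,x)$ can have negative coefficients. By \cite{OTlocally}, this never happens for a \emph{suspension} $\widehat G$, the graph obtained by joining a new vertex $n+1$ to every vertex of $G$.

This paper concerns two theorems of Ohsugi and Tsuchiya \cite{OT} on suspensions. Call $G$ a \emph{cactus graph} if its cycles are pairwise edge-disjoint. Write $g(G,x)=\sum_M x^{|M|}$, where $M$ runs over all matchings of $G$, the empty one included. Let $\Rc(G)$ be the set of unions of pairwise vertex-disjoint even cycles of $G$, again including the empty one. For $R\in\Rc(G)$, let $c(R)$ be its number of cycles, and let $G-R$ be the graph left after deleting its vertices. We state the first theorem in the more general of the two forms given in \cite{OT}.

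\begin{theorem}[{\cite[Theorems 1.1 and 4.3]{OT}}]\label{thm:formula}
Suppose that the even cycles of a graph $G$ on $[n]$ are pairwise edge-disjoint, as they are in a cactus graph. Then
\[
\gamma(\Ac_{\widehat G},x)=\sum_{R\in\Rc(G)}(-2)^{c(R)}\,x^{|E(R)|/2}\,g(G-R,2x),
\]
and $\Ac_{\widehat G}$ has normalized volume
\[
\sum_{R\in\Rc(G)}(-2)^{c(R)}\,2^{n-|E(R)|}\,g(G-R,1/2).
\]
\end{theorem}

The terms for $R=\emptyset$, namely $g(G,2x)$ and $2^ng(G,1/2)$, are displayed separately in \cite{OT}.

\begin{theorem}[{\cite[Theorem 1.2]{OT}}]\label{thm:real}
For every cactus graph $G$, all roots of $h^*(\Ac_{\widehat G},x)$ are real.
\end{theorem}

The original proof of Theorem~\ref{thm:formula} starts by writing $\gamma(\Ac_{\widehat G},x)$ as an average of interior polynomials over the cuts of $G$ \cite{OTlocally}. This rests on the K\'alm\'an--Postnikov theorem on root polytopes \cite{KP}. The interior polynomials are then converted into counts of perfectly matchable sets \cite[Proposition~3.4]{OTinterior}, a step that involves Oh's correspondence for transversal matroids \cite{Oh}. Finally, these sets are counted in each cut and the average is evaluated. Recent work offers another approach to the root polytopes in question. Dai, Hou, Liu, Thawinrak and Wang \cite{DHLTW} identify their $h^*$-polynomials with support enumerators of draconian sequences. Thawinrak \cite{Thawinrak} and Zhong \cite{Zhong} relate support enumerators to matchable sets, again through Oh's correspondence.

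We use none of these results, and instead prove a formula for all graphs directly. An \emph{oriented matching} of $G$ is a set $M$ of vectors $\eb_i-\eb_j$, with $\{i,j\}\in E(G)$, whose supports are pairwise disjoint. In other words, it is a matching with a direction on each edge. Let $\sigma(M)$ be the sum of the vectors in $M$, and let $Z(G)\subset\{0,\pm1\}^n$ be the set of all such sums. Write $s(\zb)$ for the size of the support $\supp(\zb)=\{i:z_i\ne0\}$ of a vector $\zb$.

\begin{theorem}\label{thm:general}
For every graph $G$,
\[
\gamma(\Ac_{\widehat G},x)=\sum_{\zb\in Z(G)}x^{s(\zb)/2}.
\]
\end{theorem}

This statement is implicit in \cite[Theorem~3.1 and Proposition~4.1]{OT}, and expansions of the same shape for preorders appear in \cite{Thawinrak,Zhong}. Our contribution is its proof. Apart from the definition of the $h^*$-polynomial, the proof needs only two textbook facts: Hibi's palindromic theorem and the integrality of network flows.

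In Section~2 we state these facts and express the relevant $h^*$-polynomials through a word length on $\ZZ^n$. Sections~3, 4 and~5 contain the proofs of Theorems~\ref{thm:general}, \ref{thm:formula} and~\ref{thm:real}, respectively.

\section{Ehrhart theory and word length}

We first fix notation; see \cite{BeckRobins} for background. The \emph{$h^*$-polynomial} of a $d$-dimensional lattice polytope $\Pc\subset\RR^n$ is defined by
\[
\sum_{k\ge0}|k\Pc\cap\ZZ^n|\,x^k=\frac{h^*(\Pc,x)}{(1-x)^{d+1}},
\]
and $h^*(\Pc,1)$ is the normalized volume of $\Pc$. If $x^dh^*(\Pc,1/x)=h^*(\Pc,x)$, then the \emph{$\gamma$-polynomial} $\gamma(\Pc,x)$ is the unique polynomial with
\begin{equation}\label{eq:gamma}
h^*(\Pc,x)=(1+x)^d\,\gamma\!\left(\Pc,\frac{x}{(1+x)^2}\right).
\end{equation}
A lattice polytope $\Pc\subset\RR^d$ with the origin in its interior is \emph{reflexive} if its dual $\{\mathbf y:\langle\mathbf y,\mathbf p\rangle\le1\text{ for all }\mathbf p\in\Pc\}$ has integer vertices.

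\begin{proposition}[\cite{Hibi}]\label{prop:hibi}
A reflexive polytope $\Pc\subset\RR^d$ satisfies $x^dh^*(\Pc,1/x)=h^*(\Pc,x)$.
\end{proposition}

\begin{proposition}[{\cite[Sections 19.1 and 19.3]{Schrijver}}]\label{prop:tu}
Let $A$ be a $\{0,\pm1\}$-matrix with at most one $1$ and at most one $-1$ in each column. Then $A$ is totally unimodular. Consequently, for integer vectors $\mathbf b$ and $\mathbf c$, all vertices of the polyhedra $\{\lambda\ge0:A\lambda=\mathbf b\}$ and $\{\mathbf y:A^{\mathsf T}\mathbf y\le\mathbf c\}$ are integral.
\end{proposition}

Now fix a graph $G$ on $[n]$. For $U\subset[n]$, regard $\RR^U$ as a coordinate subspace of $\RR^n$, and put
\[
S_U=\{\pm\eb_i:i\in U\}\cup\{\pm(\eb_i-\eb_j):\{i,j\}\in E(G),\ i,j\in U\}.
\]
Let $\Pc_U=\conv(S_U\cup\{\mathbf 0\})$ and $h_U(x)=h^*(\Pc_U,x)$. Deleting the last coordinate identifies the lattice of integer vectors in $\RR^{n+1}$ of sum zero with $\ZZ^n$, and it carries $\Ac_{\widehat G}$ to $\Pc_{[n]}$. Hence $h^*(\Ac_{\widehat G},x)=h_{[n]}(x)$.

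The \emph{word length} $\|\zb\|$ of $\zb\in\ZZ^n$ is the least number of elements of $S_{[n]}$, with repetitions allowed, whose sum is $\zb$. The link between word length and Ehrhart series is standard (compare \cite{ABHPS}). We need it in the following form.

\begin{lemma}\label{lem:word}
For every $U\subset[n]$,
\[
x^{|U|}h_U(1/x)=h_U(x)
\qquad\text{and}\qquad
h_U(x)=(1-x)^{|U|}\sum_{\zb\in\ZZ^U}x^{\|\zb\|}.
\]
\end{lemma}

\begin{proof}
As $h_\emptyset=1$, we may assume that $U\ne\emptyset$. Since $\pm\eb_i\in\Pc_U$ for $i\in U$, the origin is interior to $\Pc_U$ in $\RR^U$. Proposition~\ref{prop:tu} applies to the matrix $A$ whose columns are the elements of $S_U$. It shows that the dual $\{\mathbf y:A^{\mathsf T}\mathbf y\le\mathbf 1\}$ of $\Pc_U$ has integer vertices. So Proposition~\ref{prop:hibi} gives the first identity.

For the second, it suffices to show that $\zb\in\ZZ^U$ lies in $k\Pc_U$ exactly when $\|\zb\|\le k$, for then the Ehrhart series of $\Pc_U$ is $\sum_{\zb\in\ZZ^U}x^{\|\zb\|}/(1-x)$. If $\zb\in k\Pc_U$, the minimum of $\sum_j\lambda_j$ on $\{\lambda\ge0:A\lambda=\zb\}$ is at most $k$. It is attained at a vertex, which is integral, so $\|\zb\|\le k$. Conversely, let $\zb$ be a sum of at most $k$ elements of $S_{[n]}$. Setting the coordinates outside $U$ to zero fixes $\zb$ and sends each summand into $S_U\cup\{\mathbf 0\}$. Hence $\zb\in k\Pc_U$.
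\end{proof}

\section{Oriented matchings and $\gamma(\Ac_{\widehat G},x)$}

This section is devoted to Theorem~\ref{thm:general}. A sum of $k$ elements of $S_{[n]}$ has at most $2k$ nonzero coordinates, and it has exactly $2k$ if and only if the summands form an oriented matching of size $k$. Therefore
\begin{equation}\label{eq:half}
\|\zb\|\ge s(\zb)/2,\quad\text{with equality if and only if }\zb\in Z(G).
\end{equation}
We combine this bound with palindromicity. The polynomials $\ell_U$ below are modelled on Stanley's local $h$-polynomials \cite{Stanley}, which Athanasiadis \cite{Athanasiadis} applied to $\gamma$-vectors of subdivisions. A different alternating sum over coordinate subspaces occurs in \cite[Section~3]{OTlocally}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $U\subset[n]$, define the polynomial
\[
\ell_U(x)=\sum_{W\subset U}(-1-x)^{|U\setminus W|}\,h_W(x).
\]
The first identity of Lemma~\ref{lem:word}, applied to each summand, gives
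\begin{equation}\label{eq:sym}
x^{|U|}\ell_U(1/x)=\ell_U(x).
\end{equation}
Next, substitute the second identity of Lemma~\ref{lem:word}, and sum over $W$ by the binomial theorem, using $(-1-x)+(1-x)=-2x$:
\begin{align*}
\ell_U(x)
&=\sum_{\zb\in\ZZ^U}x^{\|\zb\|}\sum_{\supp(\zb)\subset W\subset U}(-1-x)^{|U\setminus W|}(1-x)^{|W|}\\
&=\sum_{\zb\in\ZZ^U}x^{\|\zb\|}\,(1-x)^{s(\zb)}\,(-2x)^{|U|-s(\zb)}.
\end{align*}
By \eqref{eq:half}, the lowest term of the summand indexed by $\zb$ has degree
\[
\|\zb\|+|U|-s(\zb)\ \ge\ |U|-s(\zb)/2\ \ge\ |U|/2.
\]
This degree equals $|U|/2$ exactly when $\zb\in Z(G)$ and $\supp(\zb)=U$, and then the term has coefficient $1$. In particular, $\ell_U$ has no terms of degree below $|U|/2$. By \eqref{eq:sym} it has none above $|U|/2$ either. Hence
\[
\ell_U(x)=\sum_{\zb\in Z(G),\ \supp(\zb)=U}x^{s(\zb)/2}.
\]
Finally, $\sum_{W\subset U\subset[n]}(-1)^{|U\setminus W|}=0$ for each fixed $W\ne[n]$, so the definition of $\ell_U$ inverts to
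\[
h_{[n]}(x)=\sum_{U\subset[n]}(1+x)^{n-|U|}\,\ell_U(x)
=\sum_{\zb\in Z(G)}x^{s(\zb)/2}(1+x)^{n-s(\zb)}.
\]
Comparison with \eqref{eq:gamma} completes the proof.
\end{proof}

\section{The formula for graphs with edge-disjoint even cycles}

We now deduce Theorem~\ref{thm:formula}, so assume that the even cycles of $G$ are pairwise edge-disjoint. As in \cite[Lemma~4.2]{OT}, we use inclusion--exclusion over even cycles. Choosing one matching for each $\zb\in Z(G)$ spares us a description of all of them.

For each even cycle of $G$, choose one of its two perfect matchings and color those edges red. By our assumption, the other edges of that cycle are not red. For $\zb\in Z(G)$, let $G_\zb$ be the graph on $\supp(\zb)$ formed by the edges $\{i,j\}$ of $G$ with $z_i=-z_j$. Forgetting directions identifies the oriented matchings of sum $\zb$ with the perfect matchings of $G_\zb$. Call an even cycle $C$ \emph{bad} for an oriented matching $M$ if $C\subset G_{\sigma(M)}$ and $M$ uses all red edges of $C$.

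\begin{lemma}\label{lem:unique}
Every $\zb\in Z(G)$ is the sum of exactly one oriented matching that has no bad cycle.
\end{lemma}

\begin{proof}
Take a perfect matching of $G_\zb$ with as few red edges as possible. It has no bad cycle, since exchanging the red edges of a bad cycle for its other edges would give a perfect matching of $G_\zb$ with fewer red edges.

If $M$ and $M'$ are distinct perfect matchings of $G_\zb$, then their symmetric difference contains an even cycle $C\subset G_\zb$ whose edges lie alternately in $M$ and $M'$. One of the two uses all red edges of $C$, and $C$ is bad for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Theorem~\ref{thm:general} and Lemma~\ref{lem:unique}, $\gamma(\Ac_{\widehat G},x)$ is the sum of $x^{|M|}$ over the oriented matchings $M$ with no bad cycle. Two bad cycles for the same $M$ are vertex-disjoint, because the edge of $M$ at a common vertex would lie on both. So inclusion--exclusion gives
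\[
\gamma(\Ac_{\widehat G},x)=\sum_{R\in\Rc(G)}(-1)^{c(R)}\sum_M x^{|M|},
\]
where the inner sum runs over those $M$ for which every cycle of $R$ is bad. Such an $M$ consists of the $|E(R)|/2$ red edges of $R$ and an arbitrary oriented matching of $G-R$. The red edges must be directed so that the signs of $\sigma(M)$ alternate around each cycle of $R$, which leaves two choices per cycle. Thus the inner sum equals $2^{c(R)}x^{|E(R)|/2}g(G-R,2x)$, and the first formula follows. The second follows from it because, by \eqref{eq:gamma}, the normalized volume is $2^n\gamma(\Ac_{\widehat G},1/4)$.
\end{proof}

If $G$ has no even cycles, then $\gamma(\Ac_{\widehat G},x)=g(G,2x)$ counts all oriented matchings by size. These form a flag simplicial complex, since they are defined by a condition on pairs. This recovers the third theorem of \cite{OT}.

\begin{corollary}[{\cite[Theorem 1.3]{OT}}]
If $G$ has no even cycles, then $\gamma(\Ac_{\widehat G},x)$ is the $f$-polynomial of a flag complex, namely the complex of oriented matchings of $G$.
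\end{corollary}

\begin{example}
Let $G$ be the $4$-cycle. It has $8$ oriented matchings of size one and $8$ of size two. The latter have only $6$ distinct sums, since each of $\pm(1,-1,1,-1)$ occurs twice. Hence
\[
\gamma(\Ac_{\widehat G},x)=1+8x+6x^2=g(G,2x)-2x^2,
\]
and the normalized volume is $54$.
\end{example}

\section{Real-rootedness for cactus graphs}

It remains to prove Theorem~\ref{thm:real}. In \cite{OT} it is deduced from a theorem of Gutman and Polansky on the $\mu$-polynomial \cite[Proposition~5]{GP}. We keep the cycle weights chosen in \cite{OT}, but replace that citation by a direct computation with a Hermitian matrix. The computation is the known Harary--Sachs expansion for unit complex edge weights (see, e.g., \cite{MKS}), and we claim no novelty for it.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For each cycle $C$ of $G$, choose a complex number $\omega_C$ of modulus $1$ whose real part is $(-1/2)^{|E(C)|/2}$ if $C$ is even and $0$ if $C$ is odd. Start from the adjacency matrix of $G$. On one edge $\{i,j\}$ of each cycle $C$, replace the entries $(i,j)$ and $(j,i)$ by $\omega_C$ and $\overline{\omega_C}$. Since the cycles are edge-disjoint, this defines a Hermitian matrix $H$, and the products of its entries along the two directions of $C$ are $\omega_C$ and $\overline{\omega_C}$.

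Expand $\det(I-tH)$ over permutations, each written as a product of disjoint cycles. A fixed point contributes the factor $1$. A cycle of length $k\ge2$ contributes, with its sign, $-t^k$ times the product of the entries of $H$ along it. Thus a transposition contributes $-t^2$ if it is an edge of $G$, and $0$ otherwise. A longer cycle contributes $0$ unless it runs around a cycle $C$ of $G$, and the two directions of $C$ together give
\[
-2\,\mathrm{Re}(\omega_C)\,t^{|E(C)|}=
\begin{cases}
-2\,(-t^2/2)^{|E(C)|/2}&\text{if $C$ is even,}\\
0&\text{if $C$ is odd.}
\end{cases}
\]
By Theorem~\ref{thm:formula}, it follows that
\begin{align*}
\det(I-tH)&=\sum_{R\in\Rc(G)}(-2)^{c(R)}(-t^2/2)^{|E(R)|/2}\,g(G-R,-t^2)\\
&=\gamma(\Ac_{\widehat G},-t^2/2).
\end{align*}
As $H$ is Hermitian, every root $t$ of the left side is real and nonzero. Hence every root of $\gamma(\Ac_{\widehat G},x)$ is real and negative, and $\gamma(\Ac_{\widehat G},x)=\prod_{j=1}^m(1+c_jx)$ with $c_j>0$ and $2m\le n$. By \eqref{eq:gamma},
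\[
h^*(\Ac_{\widehat G},x)=(1+x)^{n-2m}\prod_{j=1}^m\bigl((1+x)^2+c_jx\bigr).
\]
Each quadratic factor has discriminant $c_j^2+4c_j>0$, so all roots are real.
\end{proof}

\end{document}
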